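\documentclass[twocolumn,amsmath,amssymb,pra]{revtex4}

\newcommand{\ket}[1]{| #1 \rangle}
\newcommand{\rs}{{\rm s}}
\newcommand{\rt}{{\rm t}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bc}{{\bf c}}
\newcommand{\bw}{{\bf w}}
\newcommand{\be}{{\bf e}}
\newcommand{\bA}{{\bf A}}
\newcommand{\bPhi}{\boldsymbol{\Phi}}

\begin{document}

\title{Multi-channel law of photoassociation across Feshbach resonances without fit parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the magnetic-field dependence of the photoassociation (PA) rate from the full multi-channel Hamiltonian of two alkali-metal atoms, without a two-channel or one-pole approximation. If one singlet channel is coupled, as for identical bosons in their lowest state, the rate to a singlet level factorizes exactly into a simple function of the elastic phase shift and a series of single-channel quantities. The series converges under a condition that does not involve the number, widths, or overlap of the Feshbach resonances. For short-range levels this determines both fit parameters of the two-channel model [P.-I. Schneider and A. Saenz, arXiv:0909.4406] with an explicit error bound: the rate vanishes where the scattering length equals the triplet one, and its peak value is independent of the width of the resonance. The light shift, and with it the line shape at high intensity, follows in the same way. For several singlet channels, as in $^6$Li-$^{87}$Rb, the law holds for one nuclear spin state and bounds the total rate from below.
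\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A magnetic Feshbach resonance (MFR) changes the scattering length of two ultracold atoms and also their probability of being found close to each other \cite{chin}. The rate of photoassociation (PA) can therefore be tuned over orders of magnitude by a magnetic field \cite{abeelen,junker,pellegrini}. The effect is especially useful for deeply bound levels, which are otherwise hard to reach from the continuum \cite{krzyzewski}. To plan such an experiment one would like to know beforehand how large the rate becomes and at which field it vanishes.

The usual description rests on Fano's theory \cite{fano}. Correcting \cite{pellegrini}, Schneider and Saenz \cite{schneider} showed in a two-channel (TC) approximation that the rate near an isolated MFR depends on two parameters. These are fitted for each final level and each resonance, and a second resonance was included by assuming it to be independent of the first. Models for strong laser fields likewise contain adjustable couplings \cite{deb,mackie}, and in the TC analysis of Naidon \cite{naidon} the short-range amplitude vanishes at a closed-channel parameter that elastic data leave undetermined. Here we start from the full multi-channel (MC) Hamiltonian and find that no fit is needed at short range. The main result, Eq.~(\ref{eq:main}), expresses the rate through the elastic phase shift and single-channel (SC) quantities, with the error bound (\ref{eq:eps}). We then locate the zeros of the rate and extend the result to several singlet channels and to strong fields.

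In units $\hbar=2\mu=1$, with $\mu$ the reduced mass, the radial $s$-wave motion is governed by
\begin{equation}
H=-\partial_R^2+h(B)+V_\rs(R)P_\rs+V_\rt(R)P_\rt\,.
\label{eq:H}
\end{equation}
The operators $P_\rs$ and $P_\rt$ project on electronic singlet and triplet states. The matrix $h(B)$ is the sum of the atomic terms $a_{\rm hf}\,\vec s\cdot\vec i+(\gamma_e\vec s-\gamma_n\vec i\,)\cdot\vec B$, restricted to a fixed total spin projection. Its eigenstates are the channels $\ket{\alpha}$ with thresholds $E_\alpha(B)$. We shift the energy such that $E_0=0$ for the entrance channel and assume that all other channels are closed, $0<E=k^2<E_\alpha$. The potentials are taken to be bounded, piecewise continuous, and $O(R^{-6})$ at large $R$. The exchange interaction $J=V_\rs-V_\rt$ decays exponentially. All radial functions vanish at $R=0$ unless stated otherwise, and $\langle\cdot|\cdot\rangle$ denotes the radial integral.

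Let $n$ be the number of singlet spin states, and let $\bu_\alpha\in\mathbb{R}^n$ be the coordinates of $P_\rs\ket{\alpha}$. The matrices $\Pi_\alpha=\bu_\alpha\bu_\alpha^T$ add up to the identity. The singlet weight of the entrance channel, $p=|\bu_0|^2$, is assumed to be nonzero. The real scattering solution $\sum_\alpha\Psi_\alpha(R)\ket{\alpha}$ is normalized by $\Psi_0\to\sin(kR+\delta)$ and has the singlet part $\bPhi=\sum_\alpha\bu_\alpha\Psi_\alpha$. With $H_S=-\partial_R^2+V_S$ for $S=\rs,\rt$, projection of the Schr\"odinger equation on $\ket{\alpha}$ and on the singlet states gives
\begin{eqnarray}
(E-E_\alpha-H_\rt)\Psi_\alpha&=&J\,\bu_\alpha^T\bPhi\,,
\label{eq:chan}\\
(E-H_\rs)\bPhi&=&\bw\equiv\sum_{\alpha\neq0}E_\alpha\bu_\alpha\Psi_\alpha\,.
\label{eq:sing}
\end{eqnarray}
Only closed channels contribute to $\bw$, which therefore decays exponentially.

Consider a final singlet level with vibrational function $\Psi_\nu$ and a spin state given by a unit vector $\be$. With the electronic dipole moment $D(R)$ we set $d=D\Psi_\nu$, a bounded and exponentially decaying function. At low intensity the PA rate is proportional to
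\begin{equation}
I=(\be^T\bA)^2\,,\qquad \bA=\langle d|\bPhi\rangle\,.
\end{equation}
The reference will be the SC value $I_\rs=A_\rs^2$ with $A_\rs=\langle d|f_\rs\rangle\neq0$. Here $f_S\to\sin(kR+\delta_S)$ solves $H_Sf_S=Ef_S$. None of these SC quantities depends on $B$. Energy normalization would multiply $I$ and $I_\rs$ by the same factor.

The first step connects $\bPhi$ with the phase shift. Integration by parts yields
\begin{equation}
\langle f_\rt|(E-H_\rt)z\rangle=\lim_{R\to\infty}(f_\rt z'-f_\rt'z)\,.
\label{eq:green}
\end{equation}
For $z=f_\rs$ one finds
\begin{equation}
\omega\equiv\langle f_\rt|J|f_\rs\rangle=k\sin(\delta_\rt-\delta_\rs)\,,
\end{equation}
which we assume to be nonzero. For $z=\Psi_0$, Eq.~(\ref{eq:chan}) gives the two-potential formula \cite{gellmann} in the form
\begin{equation}
\bu_0^T\bc=\frac{\sin(\delta-\delta_\rt)}{\sin(\delta_\rs-\delta_\rt)}\,,
\qquad \bc\equiv\frac{\langle f_\rt|J|\bPhi\rangle}{\omega}\,.
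\label{eq:c}
\end{equation}
This relation is exact at every field. It remains to show that the vector $\bc$ determines the whole wave function.

To this end let $\tilde f_\rs$ be the solution of $H_\rs\tilde f_\rs=E\tilde f_\rs$ with the asymptotic form of $f_\rt$, and let $\tilde f_\rt$ be the triplet solution with the asymptotic form of $f_\rs$. These two functions do not vanish at the origin. Variation of constants from $R=\infty$ shows that $f_\rt-\tilde f_\rs$ and $f_\rs-\tilde f_\rt$ decay exponentially, together with their derivatives. We define the bounded kernels
\begin{eqnarray}
K_\rs(R,R')&=&\frac{f_\rs(R)f_\rt(R')-f_\rs(R_<)\tilde f_\rs(R_>)}{\omega}\,,
\nonumber\\
K_\rt(R,R')&=&\frac{f_\rt(R_<)\tilde f_\rt(R_>)-f_\rt(R)f_\rs(R')}{\omega}\,,
\end{eqnarray}
where $R_<$ and $R_>$ are the smaller and the larger argument. Because $\tilde f_\rs f_\rs'-\tilde f_\rs'f_\rs=f_\rt\tilde f_\rt'-f_\rt'\tilde f_\rt=\omega$, they obey $(E-H_S)K_S=1$. For a decaying function $w$, the function $z=K_\rs w$ approaches $(f_\rs\langle f_\rt|w\rangle-f_\rt\langle f_\rs|w\rangle)/\omega$, so that Eq.~(\ref{eq:green}) reads $\langle f_\rt|w+Jz\rangle=\langle f_\rt|w\rangle$. Together with the same argument for exchanged labels this proves
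\begin{equation}
\langle f_\rt|JK_\rs=0\,,\qquad\langle f_\rs|JK_\rt=0\,.
\label{eq:orth}
\end{equation}
By Eq.~(\ref{eq:sing}), $\bPhi-K_\rs\bw$ is $f_\rs$ times a constant vector, and Eq.~(\ref{eq:orth}) identifies this vector:
\begin{equation}
\bPhi=f_\rs\,\bc+K_\rs\bw\,.
\label{eq:Phi}
\end{equation}

The difference $Z=K_\rs-K_\rt$ has the kernel
\begin{eqnarray}
Z(R,R')&=&\omega^{-1}f_\rs(R_<)\,(f_\rt-\tilde f_\rs)(R_>)
\nonumber\\
&&+\,\omega^{-1}f_\rt(R_<)\,(f_\rs-\tilde f_\rt)(R_>)\,.
\label{eq:Z}
\end{eqnarray}
It is symmetric and decays exponentially in $R_>$. Hence $Z$ is a bounded self-adjoint operator, localized in the exchange region and independent of $B$. It satisfies $(E-H_\rt)Z=JK_\rs$, and Eq.~(\ref{eq:Phi}) becomes
\begin{equation}
J\bPhi=Jf_\rs\,\bc+(E-H_\rt)Z\bw\,.
\label{eq:JPhi}
\end{equation}
The large exchange interaction no longer multiplies the unknown function $\bw$.

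Suppose for the moment that no $E-E_\alpha$ coincides with a bound level of $H_\rt$. We introduce $G_\alpha=(E-E_\alpha-H_\rt)^{-1}$, the function $q_\alpha=G_\alpha Jf_\rs$, and the bounded operator $F_\alpha=G_\alpha(E-H_\rt)=1+E_\alpha G_\alpha$. Equations (\ref{eq:chan}) and (\ref{eq:JPhi}) then give the closed channels as
\begin{equation}
\Psi_\alpha=\bu_\alpha^T\left(q_\alpha\bc+F_\alpha Z\bw\right).
\label{eq:closed}
\end{equation}
Insertion into the definition of $\bw$ leads to
\begin{equation}
\bw=Q\bc+UZ\bw\,,
\label{eq:w}
\end{equation}
with $Q=\sum_{\alpha\neq0}E_\alpha\Pi_\alpha q_\alpha$ and the self-adjoint operator $U=\sum_{\alpha\neq0}E_\alpha\Pi_\alpha F_\alpha$. As in the Birman-Schwinger method we write $Z=Y\sigma Y$ with $Y=|Z|^{1/2}$ and $\sigma={\rm sgn}\,Z$. All norms below are $L^2$ norms or the corresponding operator norms. If
\begin{equation}
\eta\equiv\|YUY\|<1\,,
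\label{eq:eta}
\end{equation}
the equation $Y\bw=YQ\bc+YUY\sigma Y\bw$ is solved uniquely by a geometric series. Thus $\bw=X\bc$ with
\begin{equation}
X=(1-UZ)^{-1}Q=Q+UY\sigma\sum_{m=0}^\infty(YUY\sigma)^mYQ\,.
\label{eq:X}
\end{equation}
Note that $\bc\neq0$. Otherwise $\bw$, $\bPhi$, and all closed channels would vanish, which contradicts $\bPhi=\sum_\alpha\bu_\alpha\Psi_\alpha$ with $\bu_0\neq0$.

The final level enters through the exponentially decaying function $g(R')=\int d(R)K_\rs(R,R')\,dR$. Equation (\ref{eq:Phi}) yields
\begin{equation}
\bA=A_\rs(1+\rho)\,\bc\,,\qquad\rho=\langle g|X\rangle/A_\rs\,,
\label{eq:A}
\end{equation}
and by Eq.~(\ref{eq:X}) the $n\times n$ matrix $\rho$ obeys
\begin{equation}
\|\rho\|\le\epsilon\equiv\frac{1}{|A_\rs|}\left(\|\langle g|Q\rangle\|+\frac{\|YUg\|\,\|YQ\|}{1-\eta}\right).
\label{eq:eps}
\end{equation}
The second term alone bounds the error that remains when $\rho$ is replaced by $\langle g|Q\rangle/A_\rs$. For $n=1$, Eq.~(\ref{eq:c}) fixes $\bc$ completely, and we arrive at
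\begin{equation}
I(B)=I_\rs\,(1+\rho)^2\,\frac{\sin^2[\delta(B)-\delta_\rt]}{p(B)\,\sin^2(\delta_\rs-\delta_\rt)}\,.
\label{eq:main}
\end{equation}
Equation (\ref{eq:main}) is exact whenever $\eta<1$. The quantities $\eta$, $\rho$, and $\epsilon$ are built from SC functions and the spin states of the free atoms. They contain neither $\delta$ nor the MC bound states that cause the MFRs. The bound $|\rho|\le\epsilon$ therefore applies at the center of a resonance just as in its wings, and for any number of overlapping resonances. It is shown below that $\epsilon$ vanishes with the range of the exchange interaction for final levels inside this range. With the energy-dependent scattering lengths $a_{\rm sc}=-k^{-1}\tan\delta$ and $a_S=-k^{-1}\tan\delta_S$, the result takes the form
\begin{equation}
\frac{I}{I_\rs}=\frac{(1+\rho)^2}{p}\left(\frac{a_{\rm sc}-a_\rt}{a_\rs-a_\rt}\right)^2\frac{1+k^2a_\rs^2}{1+k^2a_{\rm sc}^2}\,.
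\label{eq:maina}
\end{equation}

Since $\bc\neq0$, the rate cannot vanish as long as $\eta,\epsilon<1$. The zeros must be sought where some $G_\alpha$ is large. We keep $n=1$ and let a normalized triplet level $v(R)$ of energy $\varepsilon_v$ in one closed channel $\beta$ approach the collision energy, so that
\begin{equation}
x(B)=E-E_\beta(B)-\varepsilon_v
\end{equation}
is small. A bar marks quantities in which $v$ is omitted from the spectral representations of $G_\beta$ and $F_\beta$. They are regular at $x=0$, and we assume $\bar\eta,\bar\epsilon<1$. The omitted amplitude $y=\langle v|\Psi_\beta\rangle$ adds $E_\beta u_\beta vy$ to the right-hand side of Eq.~(\ref{eq:w}). Hence $w=\bar Xc+w_vy$ with $w_v=E_\beta u_\beta(1-\bar UZ)^{-1}v$. Equation (\ref{eq:chan}) implies $xy=u_\beta\langle v|J|\Phi\rangle$, and with Eq.~(\ref{eq:JPhi}) one obtains
\begin{eqnarray}
(x-x_1)\,y&=&\lambda\,c\,,
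\label{eq:y}\\
A&=&A_\rs(1+\bar\rho)\,c+\langle g|w_v\rangle\,y\,.
\label{eq:Ay}
\end{eqnarray}
Here $x_1=u_\beta(E-\varepsilon_v)\langle v|Z|w_v\rangle$, and
$\lambda=u_\beta[\langle v|J|f_\rs\rangle+(E-\varepsilon_v)\langle v|Z|\bar X\rangle]$
is assumed to be nonzero. For $x\neq x_1$, elimination of $y$ shows that Eq.~(\ref{eq:main}) remains valid with
\begin{equation}
1+\rho=(1+\bar\rho)\frac{x-x_2}{x-x_1}\,,\quad
x_2=x_1-\frac{\lambda\,\langle g|w_v\rangle}{A_\rs(1+\bar\rho)}\,.
\label{eq:window}
\end{equation}

By the argument following Eq.~(\ref{eq:X}), $c$ and $y$ cannot both vanish. Equation (\ref{eq:y}) thus shows that $a_{\rm sc}=a_\rt$ if and only if $x=x_1$. Further, $A=0$ if and only if $x=x_2$. For $x\neq x_1$ this follows from Eq.~(\ref{eq:window}). For $x=x_1$ one has $A=\langle g|w_v\rangle y$ with $y\neq0$, which vanishes just when $x_2=x_1$. The shifts are continuous in $B$, so the rate has an exact zero in every field interval in which $x$ changes from below $-|x_2|$ to above $|x_2|$. Both shifts carry the factor $u_\beta^2$, and both vanish with the range of the exchange interaction. In that limit the zeros lie at
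\begin{equation}
E_\beta(B_{\rm min})+\varepsilon_v=E\,.
\label{eq:Bmin}
\end{equation}
The dark fields of \emph{singlet} PA are thus set by the \emph{triplet} vibrational spectrum and the Breit-Rabi thresholds. They depend neither on the final level nor on the singlet potential.

We now compare with the earlier results. The TC rate of \cite{schneider} is $I_{\rm max}\sin^2(\delta_{\rm res}-\delta_0)$, where $\delta_{\rm res}=\delta-\delta_{\rm bg}$ is the resonant part of the phase shift and $I_{\rm max}$ and $\delta_0$ are fitted. Equation (\ref{eq:main}) has the same form and supplies the values in Table~\ref{tab:TC}. The relation between enhancement and point of vanishing rate found in \cite{schneider} becomes a prediction for both. Moreover, the width of the resonance has dropped out. At a given collision energy, all MFRs of one entrance channel produce the same peak value of $pI$, up to the factor $(1+\rho)^2$. Narrow resonances differ from broad ones only after averaging over energy or field. Overlapping resonances require no additional PA parameter, since they enter only through $a_{\rm sc}(B)$, for which analytic forms are known \cite{jachymski}.

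\begin{table}[t]
\caption{\label{tab:TC}
Quantities that are fitted in the TC model \cite{schneider} and their values for one singlet channel in the limit $\rho\to0$. The entries containing the background scattering length $a_{\rm bg}$ refer to small $k$ and to a field range in which $a_{\rm bg}$ and $p$ are constant.}
\begin{tabular}{@{}ll}
\hline
Quantity & Present result\\
\hline\hline
Peak value $I_{\rm max}$ & $I_\rs/[p\sin^2(\delta_\rs-\delta_\rt)]$\\
Phase $\delta_0$ & $\delta_\rt-\delta_{\rm bg}$\\
Length $a_e=-k^{-1}\tan\delta_0$\quad\ & $a_\rt-a_{\rm bg}$\\
$a_{\rm sc}$ at vanishing rate & $a_\rt$\\
Field of vanishing rate & Eq.~(\ref{eq:Bmin})\\
Peak over background & $[k(a_\rt-a_{\rm bg})]^{-2}$\\
\hline
\end{tabular}
\end{table}

Grishkevich {\it et al.} \cite{grishkevich} observed numerically that the singlet components keep their short-range shape across an MFR. This is the first term of Eq.~(\ref{eq:Phi}), and Eq.~(\ref{eq:c}) gives its amplitude. Dropping the second term amounts to neglecting $h$ in the exchange region, which is the idea of the frame transformation of quantum defect theory \cite{burke,gao}. That approximation is known to shift resonance positions \cite{laskowski}, and near a pole any such shift can produce an arbitrarily large relative error of the rate at a given field. Equation (\ref{eq:main}) avoids this because it contains the true phase shift.

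For $n>1$ the law survives in one spin state. Let $\eta,\epsilon<1$ and ${\bf b}=(1+\rho^T)^{-1}\bu_0$. Equation (\ref{eq:A}) gives ${\bf b}^T\bA=A_\rs\bu_0^T\bc$. Since $|{\bf b}-\bu_0|\le\epsilon|{\bf b}|$, the state $\be={\bf b}/|{\bf b}|$ lies within an angle $\arcsin\epsilon$ of the singlet part of the entrance channel, and $\sqrt p/|{\bf b}|$ lies between $1-\epsilon$ and $1+\epsilon$. The rate to this state therefore obeys Eq.~(\ref{eq:main}) with $\rho$ replaced by a number of modulus at most $\epsilon$. It vanishes exactly at $a_{\rm sc}=a_\rt$. For the sum over all singlet spin states one obtains
\begin{equation}
I_{\rm tot}=|\bA|^2\ge I_\rs\,(1-\epsilon)^2\,\frac{\sin^2(\delta-\delta_\rt)}{p\,\sin^2(\delta_\rs-\delta_\rt)}\,.
\label{eq:lower}
\end{equation}
Every MFR in this range of validity thus enhances the total singlet rate at least to the peak value of Table~\ref{tab:TC} times $(1-\epsilon)^2$.

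The other components of $\bc$ follow from SC quantities as well. For any $\be\perp\bu_0$ the open channel drops out of $\be^T\bPhi=\sum_\alpha\be^T\bu_\alpha\Psi_\alpha$. Inserting Eqs.~(\ref{eq:Phi}) and (\ref{eq:closed}) gives
\begin{equation}
\be^T\!\sum_{\alpha\neq0}\Pi_\alpha\left[(f_\rs-q_\alpha)\bc+K_\rt\bw-E_\alpha G_\alpha Z\bw\right]=0\,.
\end{equation}
We multiply by $f_\rs J$, integrate, and use Eq.~(\ref{eq:orth}). The result is $\be^TM\bc=0$ with
\begin{equation}
M=\sum_{\alpha\neq0}\Pi_\alpha\langle f_\rs|J|f_\rs-q_\alpha\rangle-\langle Q|Z|X\rangle\,,
\label{eq:M}
\end{equation}
where the last term has a norm of at most $\|YQ\|^2/(1-\eta)$. These are $n-1$ equations in addition to Eq.~(\ref{eq:c}). For $n=2$, in an orthonormal basis $\be_1=\bu_0/\sqrt p$, $\be_2$ and for $M_{22}\neq0$, the solution is
\begin{equation}
\bc=\frac{\sin(\delta-\delta_\rt)}{\sqrt p\,\sin(\delta_\rs-\delta_\rt)}\left(\be_1-\frac{M_{21}}{M_{22}}\,\be_2\right).
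\label{eq:c2}
\end{equation}
Finally, Eqs.~(\ref{eq:chan}) and (\ref{eq:JPhi}) fix $\Psi_0$ up to a multiple of $f_\rt$, and the asymptotic form gives
\begin{equation}
\Psi_0=\bu_0^T(f_\rs+ZX)\,\bc+\frac{\sin(\delta_\rs-\delta)}{\sin(\delta_\rs-\delta_\rt)}\,f_\rt\,.
\label{eq:open}
\end{equation}
With Eq.~(\ref{eq:closed}) this determines the rate to any final state, including triplet and long-range levels.

Nothing in the derivation distinguishes singlet from triplet. Exchanging the labels and replacing $p$ by $1-p$ gives the analogue of Eq.~(\ref{eq:lower}) for triplet levels, with one spin state that is dark at $a_{\rm sc}=a_\rs$. This agrees with the findings for $^6$Li, where the closed-channel scattering length at which the TC amplitude vanishes is close to $a_\rs$ \cite{naidonp}, while the total triplet amplitude does not vanish completely \cite{naidon}.

The method also covers high laser intensities. We take $n=1$ and $\eta<1$, absorb the field amplitude into $d$, and consider an isolated final level of natural width $\Gamma_{\rm sp}$ that is coupled to the $s$ wave only. At detuning $\Delta$ the PA probability per collision is \cite{bohn}
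\begin{equation}
{\cal P}=\frac{\Gamma_{\rm sp}\Gamma}{(\Delta-\Sigma)^2+(\Gamma_{\rm sp}+\Gamma)^2/4}\,.
\label{eq:P}
\end{equation}
The light shift and the stimulated width are given by $\Sigma-i\Gamma/2=\langle d|\phi\rangle$. Here $\phi$ is the singlet part of the solution $\Xi$ of $(E-H)\Xi=d\,\ket{\rm singlet}$ with $\Xi_0\to\xi e^{ikR}$. In Eqs.~(\ref{eq:chan}) and (\ref{eq:sing}) the right-hand sides are now $u_\alpha(J\phi+d)$ and $w+d$. The function $\phi_0=g-A_\rs f_\rt/\omega$ solves $(E-H_\rs)\phi_0=d$. Hence $\phi=\tilde cf_\rs+K_\rs w+\phi_0$ with a complex constant $\tilde c$, and
\begin{equation}
J\phi+d=\tilde c\,Jf_\rs+(E-H_\rt)(Zw+g)\,.
\label{eq:Jphi2}
\end{equation}
The steps that led to Eq.~(\ref{eq:X}) give $w=X\tilde c+(1-UZ)^{-1}Ug$. Consequently $\langle d|\phi\rangle=A_\rs(1+\rho)\tilde c+\Sigma_*$ with the real SC quantity
\begin{equation}
\Sigma_*=\langle d|\phi_0\rangle+\langle g|(1-UZ)^{-1}U|g\rangle\,.
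\end{equation}
Equation (\ref{eq:green}) for $z=\Xi_0$ and Eq.~(\ref{eq:Jphi2}) yield $u_0\omega\tilde c=-k\xi e^{-i\delta_\rt}$. The Wronskian of $\Xi$ with the MC scattering solution yields $A=-k\xi e^{-i\delta}$. Eliminating $\xi$ and using Eqs.~(\ref{eq:c}) and (\ref{eq:A}) we find
\begin{eqnarray}
\Gamma&=&\Gamma_{\rm max}\sin^2(\delta-\delta_\rt)\,,
\nonumber\\
\Sigma&=&\Sigma_*-\tfrac14\Gamma_{\rm max}\sin[2(\delta-\delta_\rt)]\,,
\label{eq:shift}
\end{eqnarray}
where $\Gamma_{\rm max}=2I_\rs(1+\rho)^2/[kp\sin^2(\delta_\rs-\delta_\rt)]$. At threshold the resonant part of the shift is proportional to $a_{\rm sc}-a_\rt$. A shift linear in the scattering length was obtained for a single resonance in \cite{mackie}. Equations (\ref{eq:P}) and (\ref{eq:shift}) fix its slope and offset and extend it to all resonances of the entrance channel.

To see that $\eta$ and $\epsilon$ do become small, we shrink the exchange region while keeping the van der Waals tail, $h(B)$, $E$, $\delta_\rs$, and $\delta_\rt$ fixed. This is not a weak-coupling limit. In suitable units of length let $V_\rs=V_\rt=-R^{-6}$ for $R>b$ and $V_S=E-\kappa_S^2$ for $R<b$, with $b\to0$. Outside, the functions $f_\rs=\tilde f_\rt$ and $f_\rt=\tilde f_\rs$ are independent of $b$. By the Liouville-Green theorem \cite{olver} they are $O(R^{3/2})$ for small $R$, with derivatives $O(R^{-3/2})$. The matching condition for $\kappa_S\cot(\kappa_Sb)$ has a root in every interval of length $2\pi/b$, so we can choose $1\le\kappa_Sb^3\le2$. Inside, all four functions are then sinusoids of amplitude $O(b^{3/2})$. The fixed Wronskian $\omega$ prevents the amplitude of $f_\rs$ from being of smaller order. Let $d$ vanish for $R>b$, and let the normalized overlap $|A_\rs|/(\|d\|\,\|f_\rs\|_b)$ stay above a positive constant, where $\|\cdot\|_b$ is the norm on $[0,b]$. Then $Z$, $Y$, and $g$ are confined to $[0,b]$, and
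\begin{equation}
\|Z\|=O(b^4)\,,\qquad\|g\|/|A_\rs|=O(b^2)\,.
\label{eq:Zg}
\end{equation}

Consider all fields in a bounded range for which the energies $E-E_\alpha$ keep a fixed distance from the spectrum of $H_\rt$. There $G_\alpha$ and $U$ are uniformly bounded. With a smooth function $\zeta$ that equals one for $R\le1$ and zero for $R\ge2$ one has
\begin{equation}
Jf_\rs=(E-H_\rt)\zeta f_\rs-2\zeta'f_\rs'-\zeta''f_\rs\,,
\label{eq:cut}
\end{equation}
and application of $G_\alpha$ shows that $\|q_\alpha\|=O(1)$. Since $(E-H_\rt)(q_\alpha-f_\rs)=E_\alpha q_\alpha$, on $[0,1]$ we can write $q_\alpha=f_\rs+Cf_\rt+E_\alpha K_\rt q_\alpha$, with the integration restricted to this interval. The kernel is bounded uniformly in $b$, which implies $C=O(1)$. For $R<b$ it is $O(b^3)$ and vanishes unless $R'<b$. Thus $\|q_\alpha\|_b=O(b^2)$, and Eqs.~(\ref{eq:eta}), (\ref{eq:eps}), and (\ref{eq:Zg}) give
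\begin{equation}
\eta=O(b^4)\,,\qquad\epsilon=O(b^4)\,,
\end{equation}
uniformly in the field and whatever the value of $a_{\rm sc}$. Near an isolated crossing $x=0$, Eq.~(\ref{eq:cut}) shows in the same way that $\|\bar Q\|$ and $\lambda$ are $O(1)$. By Eq.~(\ref{eq:Zg}), $\bar\rho$, $x_1$, and $x_2$ then tend to zero, as stated above.

The power $b^4$ is that of the classical time $\tau$ needed to cross the exchange region. For real potentials, semiclassical wave functions in Eq.~(\ref{eq:Z}) suggest that $\eta$ and $\epsilon$ are of the order of $E_\alpha\tau/|\sin\vartheta|$ away from the crossings, where $\vartheta$ is the difference of the short-range singlet and triplet phases. This is only an estimate. It indicates that the leading term is least accurate when $a_\rs$ is close to $a_\rt$. The bound $\epsilon$ is also large for long-range levels and for an anomalously small $A_\rs$. In these cases $\rho$ has to be evaluated from Eq.~(\ref{eq:X}).

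As an example we take atoms with $a_{\rm hf}>0$ in their lowest state. In the basis $\ket{m_s,m_i}$ this state is $\cos\theta\ket{-\frac12,i}-\sin\theta\ket{\frac12,i-1}$, where
\begin{equation}
\tan2\theta=\frac{\sqrt{2i}}{i-\frac12+(\gamma_e+\gamma_n)B/a_{\rm hf}}\,.
\end{equation}
The singlet part of the pair state contains only the nuclear states $\ket{i_1,i_2-1}$ and $\ket{i_1-1,i_2}$, and
\begin{equation}
p=\tfrac12\left(\cos^2\theta_1\sin^2\theta_2+\sin^2\theta_1\cos^2\theta_2\right).
\end{equation}
For identical bosons only the antisymmetric combination is allowed. Hence $n=1$, and Eqs.~(\ref{eq:main}) and (\ref{eq:shift}) apply with $p=\frac14\sin^22\theta$ to $^7$Li, $^{23}$Na, $^{39,41}$K, $^{85,87}$Rb, and $^{133}$Cs.

For different atoms $n=2$. This includes $^6$Li-$^{87}$Rb, for which the hyperfine splittings of 228.2\,MHz and 6834.7\,MHz give $p=0.067$ and $p=0.059$ at the resonances near 1067\,G and 1283\,G studied in \cite{schneider}. At both fields more than 99\% of this weight lies in the nuclear state $\ket{1,1/2}$. The spin state that obeys Eq.~(\ref{eq:main}) is therefore close to $\ket{1,1/2}$ if $\epsilon$ is small. The rates to all eight spin states follow from Eqs.~(\ref{eq:closed}), (\ref{eq:c2}), and (\ref{eq:open}) without a fit. With $C_6=2543$\,a.u.\ \cite{grishkevich}, an exchange region ending at 15 to 20 Bohr radii, and a threshold splitting of 10\,GHz, one estimates $E_\alpha\tau\approx0.03$ to $0.09$. The direct transition to the vibrational ground state considered in \cite{schneider} is a high overtone with a very small $A_\rs$, so $\rho$ need not be small for that particular level.

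We have not evaluated $\eta$ and $\epsilon$ for realistic potentials or compared with numerical MC rates, and Eq.~(\ref{eq:H}) omits the weak magnetic dipole interaction and with it the resonances of higher partial waves. Within this Hamiltonian, the elastic phase shift is the only MC input that the PA line shape requires. A direct test would be to record one short-range singlet line of a homonuclear Bose gas across two resonances and to compare it with Eqs.~(\ref{eq:maina}) and (\ref{eq:Bmin}).

\end{document}
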